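\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Obs}{\mathcal{O}}

\begin{document}
\title{Revealing Choice Bracketing by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis and Freeman characterize broad and narrow bracketing by two
versions of the Strong Axiom of Revealed Preference. Their proof
obtains a utility function from a compactness argument and Levin's
theorem. I write one down directly: count the observed choices to
which a bundle is revealed weakly preferred, and add an increasing
tie-breaker smaller than one. Checking this formula takes one
paragraph and uses no topology and no outside result. The same
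tie-breaker shortens the test of partial-narrow bracketing, and a
second formula gives broad and narrow bracketers a continuous utility.
\end{abstract}

\maketitle

A person who makes several choices at once may evaluate them together
or one at a time. The first is \emph{broad bracketing}, and the second
is \emph{narrow bracketing}. \citet[Theorem 1]{EF} determine exactly
which data each can produce. Either model fits if and only if a
suitable rearrangement of the data satisfies the Strong Axiom of
Revealed Preference (SARP).

The work lies in passing from SARP to a utility function. That function
must increase in every good, and it must rank each choice strictly
above the rest of a feasible set that may be infinite and non-convex.
Ellis and Freeman show that revealed preference is a closed relation
and then appeal to a representation theorem of \citet{Levin}.

This note replaces both steps with one observation. Every comparison
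that utility must respect either reduces the total quantity of goods
or starts at one of finitely many chosen bundles. An integer-valued
count handles the second kind and never contradicts the first. A
tie-breaker with values in $[0,1)$ handles the first kind and is too
small to overturn the count. Their sum handles both.

Section \ref{sec:theory} states the theorem and gives the formula.
Section \ref{sec:existing} compares the argument with earlier ones and
credits its ingredients. Section \ref{sec:robust} shows how to obtain
continuity as well. Complete proofs are in the Appendix, where the
proof of Theorem \ref{thm:main} stands on its own.

\section{Rationalizing choice bracketing}\label{sec:theory}

The model and terminology are those of \citet{EF}. Bundles lie in
$\R^n_+$. There are finitely many decisions $t=1,\dots,T$, and decision
$t$ has parts $k=1,\dots,K_t$. A \emph{dataset} $\D$ records, for each
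part, a non-empty compact set $B^{t,k}\subseteq\R^n_+$ and a choice
$x^{t,k}\in B^{t,k}$. Adding across parts gives
\[
x^t=\sum_{k=1}^{K_t}x^{t,k}
\qquad\text{and}\qquad
B^t=\Big\{\sum_{k=1}^{K_t}y^k : y^k\in B^{t,k}\text{ for all }k\Big\}.
\]
The two models differ in what they treat as one observation. Let
$\D^{BB}$ be the list of all pairs $(x^t,B^t)$, and let $\D^{NB}$ be
the list of all pairs $(x^{t,k},B^{t,k})$.

Write $x>y$ when $x\ge y$ and $x\ne y$. A function $u:\R^n_+\to\R$ is
\emph{increasing} if $x>y$ implies $u(x)>u(y)$. It \emph{rationalizes}
a list $\Obs=\{(x^i,B^i)\}_{i=1}^N$ if, for every $i$, the bundle $x^i$
is its unique maximizer on $B^i$. The dataset $\D$ is
\emph{rationalizable by broad bracketing} if an increasing function
rationalizes $\D^{BB}$, and \emph{by narrow bracketing} if an
increasing function rationalizes $\D^{NB}$.

\subsection{Characterization}

Given a list $\Obs$, write $xPy$ if
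\begin{enumerate}
\item[(a)] $x>y$, or
\item[(b)] $x=x^i$ and $y\in B^i\setminus\{x^i\}$ for some $i$.
\end{enumerate}
The list satisfies \emph{SARP} if $P$ has no cycle. The conditions
\emph{BB-SARP} and \emph{NB-SARP} on $\D$ are SARP for $\D^{BB}$ and
for $\D^{NB}$, respectively.

\begin{thm}[Ellis and Freeman]\label{thm:main}
For every dataset $\D$:
\begin{enumerate}
\item[(i)] BB-SARP is necessary and sufficient for rationalizability by
broad bracketing;
\item[(ii)] NB-SARP is necessary and sufficient for rationalizability by
narrow bracketing.
\end{enumerate}
\end{thm}

One formula serves for both parts. Write $x\succsim y$ if $x=y$ or a
finite chain $xP\cdots Py$ leads from $x$ to $y$. With
$|x|=x_1+\dots+x_n$, define
\begin{equation}\label{eq:rh}
r(x)=\#\{i : x\succsim x^i\}
\qquad\text{and}\qquad
h(x)=\frac{|x|}{1+|x|}.
\end{equation}
The function $h$ is increasing and takes values in $[0,1)$. Under SARP,
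\[
u=r+h
\]
is increasing and rationalizes $\Obs$.\footnote{The theorem also holds
under weaker readings of ``increasing.'' Sufficiency is then a weaker
claim. For necessity, a cycle must contain a step of type (b), so even
a nondecreasing rationalization would fall strictly around it.}

To see how the terms interact, suppose the only observation is that
$(1,0)$ was chosen over $(0,5)$. Then $r(x)=1$ when $x\ge(1,0)$, and
$r(x)=0$ otherwise. The count explains the choice but is flat on each
of these two regions. The tie-breaker is increasing but favors the
rejected bundle. Their sum is increasing and has
$u(1,0)=3/2>5/6=u(0,5)$.

The proof never uses compactness. Theorem \ref{thm:main} therefore
remains true for arbitrary feasible sets.

\subsection{Partial-narrow bracketing}

Ellis and Freeman also test an intermediate model with a weight
$\alpha\in[0,1]$ on the separate parts. Call
$\mathbf z=(z^0,z^1,\dots,z^{K_t})$ a \emph{plan} for decision $t$ if
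$z^k\in B^{t,k}$ for $k\ge1$ and $z^0=z^1+\dots+z^{K_t}$. The chosen
plan is $\mathbf x^t=(x^t,x^{t,1},\dots,x^{t,K_t})$, and every other
plan is \emph{rejected}. For any tuple of bundles $\mathbf z$, put
\[
W_u(\mathbf z)=(1-\alpha)u(z^0)+\alpha\sum_{k\ge1}u(z^k).
\]
The dataset is \emph{rationalizable by $\alpha$-partial-narrow
bracketing} if some increasing $u$ has
$W_u(\mathbf x^t)>W_u(\mathbf z)$ for every $t$ and every plan
$\mathbf z$ rejected in decision $t$.

Let $Y$ consist of $0$ and all entries of chosen plans. Let $Q^t$ be
the set of $\mathbf y\in Y^{K_t+1}$ for which some plan $\mathbf z$
rejected in decision $t$ has $y^k\le z^k$ for $k=0,\dots,K_t$. These
sets are finite.

\begin{thm}\label{thm:pnb}
The dataset $\D$ is rationalizable by $\alpha$-partial-narrow
bracketing if and only if some nondecreasing $v:Y\to\R$ satisfies
\begin{equation}\label{eq:lp}
W_v(\mathbf x^t)\ge W_v(\mathbf y)+K_t
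\qquad\text{for all $t$ and all }\mathbf y\in Q^t.
\end{equation}
\end{thm}

The conditions on $v$ are finitely many linear inequalities. For
rational $\alpha$, linear programming decides them, which gives the
test in Theorem 2 of \citet{EF}. Like their algorithm, this one starts
from finite lists of affordable tuples. When the parts are finite, as
in their experiments, the lists can be found by enumeration.

\section{Existing Proofs of Rationalizability}\label{sec:existing}

Three strands of work lead from acyclicity to utility.

The first is topological, and it contains the closest earlier proof.
\citet{EF} follow the method of \citet{NOQ}. They restrict attention to
a compact ball, bound the length of revealed preference chains, and
extract convergent subsequences to show that $\succsim$ is closed.
Levin's theorem then supplies a utility on the ball, which they extend
to the orthant. The proof below needs none of these steps.

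The second descends from \citet{Afriat}. It solves a system of
inequalities for utility levels and multipliers, and then takes a lower
envelope. \citet{MR} add a perturbation that makes each choice the
unique optimum on a linear budget. \citet{FM} treat a class of
nonlinear budgets while allowing ties, and \citet{CD} treat finite
ones. \citet{DLQ}, drawing on \citet{Quah}, give a short recursive
solution of the inequalities for linear budgets. Formula \eqref{eq:rh}
involves no such system and places no condition on the shape of the
feasible sets. In return it gives up concavity, which these methods
deliver on linear budgets. On general budgets even convexity of
preferences has further testable content, as characterized by
\citet{QT}.

The third is order-theoretic, and both of my ingredients come from it.
Counting the elements below a point is the textbook way to represent a
finite order. Versions with countably many weighted terms are standard
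in the theory begun by \citet{Richter} and \citet{Peleg}; see
\citet{HBG}. They require a countable family of upper sets that
separates every strict comparison, here including all those of type
(a). \citet{Chebotarev} combines step functions with a bounded
increasing function to extend a partially specified utility.

I claim neither device as new. The contribution is to notice that they
can simply be added. The count need only run over the observed choices,
and the tie-breaker need not respect those choices at all. I know of no
earlier proof of Theorem \ref{thm:main} along these lines, although an
argument this short may be folklore.

Theorem \ref{thm:pnb} stays closer to its source. The set $Y$, the
step-function extension, and the idea of perturbing that extension all
appear in \citet{EF}, who relate their approach to \citet{PQR}. Working
with \eqref{eq:lp} directly removes their use of lotteries, the
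expected utility theorem of \citet{Clark}, and Farkas's Lemma.

\section{Robustness to Continuity}\label{sec:robust}

Theorem \ref{thm:main} does not ask for continuity, and $r+h$ generally
jumps. Levin's theorem does give a utility that is continuous on a ball
containing the data. That by-product can also be had by elementary
means, and on the whole orthant.

\begin{thm}\label{thm:cont}
In both parts of Theorem \ref{thm:main}, the increasing function that
rationalizes the data can be taken to be continuous on $\R^n_+$.
\end{thm}

The construction is a lower envelope in the manner of \citet{Afriat}
and \citet{FM}, with the counts $r(x^i)$ as utility levels. Its $i$th
piece rises steeply beyond $B^i$ and falls gently with any shortfall
from $x^i$. One large constant controls both slopes, so no multipliers
have to be solved for. This is the only result in the note that uses
compactness.

\section{Conclusion}

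The characterization of broad and narrow bracketing rests on two facts:
there are finitely many observed choices, and there is a bounded
increasing function on bundles. Together they turn any dataset that
passes either test into an explicit utility function that explains it.

\appendix
\section{Theoretical Appendix: Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Obs=\{(x^i,B^i)\}_{i=1}^N$ be $\D^{BB}$ for part (i) and
$\D^{NB}$ for part (ii). By the definition of $P$, a function $u$ is
increasing and rationalizes $\Obs$ exactly when
\[
xPy\quad\Longrightarrow\quad u(x)>u(y).
\]
If such a function exists, then $P$ has no cycle.

Conversely, assume that $P$ has no cycle, let $u=r+h$ with $r$ and $h$
from \eqref{eq:rh}, and suppose $xPy$. Since $y\succsim x^j$ implies
$x\succsim x^j$, every index counted in $r(y)$ is counted in $r(x)$.
In case (a), $h(x)>h(y)$, so $u(x)>u(y)$. In case (b), $x=x^i$ for some
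$i$. This index is counted in $r(x)$ but not in $r(y)$, because
$x^iPy\succsim x^i$ would be a cycle. Hence
$u(x)\ge r(x)\ge r(y)+1>u(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pnb}]
Suppose an increasing $u$ rationalizes $\D$ by $\alpha$-partial-narrow
bracketing. Each $\mathbf y\in Q^t$ lies below a rejected plan
$\mathbf z$, so $W_u(\mathbf x^t)>W_u(\mathbf z)\ge W_u(\mathbf y)$.
There are finitely many pairs $(t,\mathbf y)$. A large enough multiple
of $u$, restricted to $Y$, therefore satisfies \eqref{eq:lp}.

Conversely, given $v$, let
$\bar v(z)=\max\{v(y):y\in Y,\ y\le z\}$. This is defined on all of
$\R^n_+$ because $0\in Y$. It is nondecreasing and agrees with $v$ on
$Y$. Thus $u=\bar v+h$ is increasing. Let $\mathbf z$ be rejected in
decision $t$. Choosing a maximizer for each entry gives
$\mathbf y\in Q^t$ with $W_{\bar v}(\mathbf z)=W_v(\mathbf y)$. Since
$0\le h<1$ and the weights in $W$ sum to
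$1-\alpha+\alpha K_t\in[1,K_t]$,
\[
W_u(\mathbf z)<W_v(\mathbf y)+K_t\le W_v(\mathbf x^t)\le
W_u(\mathbf x^t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $\Obs$ be $\D^{BB}$ or $\D^{NB}$, and assume SARP. Each $B^i$ is
compact, being a finite sum of compact sets. Write $z^+$ for the
coordinatewise positive part of $z$, and set
\[
a_i(x)=\min_{y\in B^i}|(x-y)^+|,
\qquad
b_i(x)=|(x^i-x)^+|.
\]
Both are nonnegative, vanish at $x^i$, and are $1$-Lipschitz in the
$\ell_1$ norm. The first is nondecreasing and the second is
nonincreasing. If $a_i(x)=0$, then $x\le y$ for some $y\in B^i$. If
$b_i(x)=0$, then $x\ge x^i$. Consequently,
\begin{equation}\label{eq:zeros}
a_i(x)=0\ \Rightarrow\ x^i\succsim x,
\qquad
b_i(x)=0\ \Rightarrow\ x\succsim x^i.
\end{equation}
For $M>0$, define the continuous functions
\[
u_i(x)=r(x^i)+(M+|x|)\,a_i(x)-\frac{b_i(x)}{M+|x|},
\qquad
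u=\min_{1\le i\le N}u_i.
\]

First, $u$ is increasing. Let $x>y$. In moving from $y$ to $x$, the
product in $u_i$ weakly rises, and does so strictly if $a_i(x)>0$. The
subtracted quotient weakly falls, and does so strictly if $b_i(y)>0$.
If $a_i(x)=b_i(y)=0$, then \eqref{eq:zeros} gives the cycle
$x^i\succsim xPy\succsim x^i$. So every $u_i$ is increasing, and so is
their minimum.

Second, let $y\in B^i\setminus\{x^i\}$. Then $a_i(y)=0$. Also
$b_i(y)>0$, since otherwise $x^iPy\succsim x^i$. Hence
$u(y)\le u_i(y)<r(x^i)$.

Finally, for each $i$ and $j$, we have $u_j(x^i)\ge r(x^i)$ for all
large $M$. If $x^j=x^i$, equality holds. If $a_j(x^i)>0$, then
$u_j(x^i)\to\infty$ as $M\to\infty$. In the remaining case
$a_j(x^i)=0$ and $x^j\ne x^i$, so $x^j\succsim x^i$ by
\eqref{eq:zeros}, and SARP rules out $x^i\succsim x^j$. Then
$u_j(x^i)\to r(x^j)\ge r(x^i)+1$. One $M$ serves for all the finitely
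many pairs $(i,j)$. For that $M$, every $i$, and every
$y\in B^i\setminus\{x^i\}$,
\[
u(x^i)\ge r(x^i)>u(y).\qedhere
\]
\end{proof}

\end{document}
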